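# Quantum Spectrum of One-Dimensional Bose Gases with Three-Body Attractive Interactions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the bound states of $N$ one-dimensional bosons with an attractive three-body contact interaction. In mean-field theory the ground state is an infinitely degenerate bright soliton of arbitrary width. Using the exact many-body Hamiltonian, we prove that for large $N$ this degeneracy is lifted into a tower of breathing states whose energy ratios have finite, universal limits. These limits are given by the eigenvalues of $-d^2/ds^2+e^{2s}-\kappa s$, with $\kappa=\sqrt3\pi^3/128$, and no other level lies between those of the tower. The number of bound states grows at least as $N^{3/2}$, and the width of the ground state keeps relative fluctuations of order one. The spectrum in a harmonic trap is also obtained.

## I. Introduction

One-dimensional Bose gases are among the few interacting systems in which a classical field description can be tested against the full quantum problem. For a two-body contact attraction the $N$-boson bound state is known exactly [1], and its energy approaches that of the Gross–Pitaevskii bright soliton [2]. It has also been proposed to switch off the two-body force and keep a tunable three-body one, using polar molecules [3] or two-component atoms in an optical lattice [4,5]. No exact solution is then available.

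Fersino, Mussardo and Trombettoni [6] showed that a three-body attraction is critical at the mean-field level. The soliton exists at one value of the coupling only, and there it is infinitely degenerate: its density is proportional to $1/\cosh(kx)$, and its energy vanishes for every $k$.

Sekino and Nishida [5] observed that the renormalized coupling runs logarithmically and so selects a size. Adapting an argument of Hammer and Son [7], they predicted $\ln(B_N/B_3)\simeq 8N^2/(\sqrt3\pi)$ for the ground state binding energy, and they found numerically three bound states for $N=4$. For smooth three-body potentials the mean-field functional was derived by Nguyen and Ricaud [8].

For the related problem of planar bosons with two-body attraction, Frank and Seiringer [9] proved the leading-order law of Ref. [7]. Petrov [10] obtained from Bogoliubov theory a potential proportional to $-R^{-2}\ln R$ for the radius of the planar soliton. Its breathing motion becomes classical at large $N$, with level spacing of order $B_N/\sqrt N$. We know of no published result on the excited states of the one-dimensional system beyond a few particles.

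In this paper we determine what becomes of the degenerate family of Ref. [6] in the quantum theory. Let $B_N=B_{N,0}>B_{N,1}\ge\dots$ be the binding energies, counted with multiplicity. Let $\varepsilon_0<\varepsilon_1<\dots$ be the eigenvalues, and $u_0$ the ground state, of the operator on the line

$$\mathcal H=-\frac{d^2}{ds^2}+e^{2s}-\kappa s,\qquad \kappa=\frac{\sqrt3\,\pi^3}{128}.\tag{1}$$

*We prove that, for every sequence $m=m(N)\ge1$ with $m=o(N^{3/2})$, the $m$-th excited bound state exists for large $N$ and*

$$\ln\frac{B_N}{B_{N,m}}=\frac2\kappa\,(\varepsilon_m-\varepsilon_0)\,\bigl(1+o(1)\bigr).\tag{2}$$

For fixed $m$ the energy ratio therefore has a finite limit, although the energies themselves grow exponentially in $N^2$. For $1\ll m\ll N^{3/2}$ the right-hand side behaves as $(768\sqrt3/\pi)^{1/3}m^{2/3}$. We also show that there are at least a constant times $N^{3/2}$ bound states, and we find the limiting distribution of the soliton width in the ground state.

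The method is to use the distances between consecutive particles as coordinates. The critical coupling then comes from the lowest sine mode of the discrete Laplacian [11]. The same mode gives the spectral gap of the adjacent walk on a simplex [12].

In Section II we define the Hamiltonian and collect its exact properties. In Section III we estimate the ground state energy and reduce the low spectrum to the operator (1). Section IV treats a harmonic trap, and Section V contains the conclusions.

## II. Three-body attractive contact interactions

We set $\hbar=1$ and take the particle mass to be $1/2$. The formal Hamiltonian is

$$H=-\sum_i\partial_{x_i}^2-g_3\sum_{i<j<k}\delta(x_i-x_j)\delta(x_j-x_k).$$

By Bose symmetry we restrict to $x_1<\dots<x_N$, with Neumann conditions. At zero total momentum a wave function, which we take real, depends on the $n=N-1$ gaps $y_j=x_{j+1}-x_j>0$. With $\partial_j=\partial/\partial y_j$,

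$$|\nabla\psi|^2=\sum_{j=0}^{n}(\partial_{j+1}\psi-\partial_j\psi)^2,\qquad\partial_0=\partial_N=0.\tag{3}$$

Three consecutive particles meet when $r_j=[\frac23(y_j^2+y_jy_{j+1}+y_{j+1}^2)]^{1/2}$ vanishes. Their relative motion is two-dimensional, so $g_3$ must be renormalized. The interaction becomes the contact condition [13] $\psi\simeq A_j\ln(a/r_j)$ as $r_j\to0$. We write $a=2e^{L-\gamma}$, with $\gamma$ Euler's constant, so that $B_3=e^{-2L}$.

As in the energy-form construction of point interactions [14], we factor out the singularity with the Bessel function $K_0$:

$$\psi=J\phi,\qquad J=\prod_{j=1}^{n-1}f_j,\qquad f_j=1+\frac{K_0(r_j/N)}{L-\ln N}\ge1.\tag{4}$$

Put $\langle A\rangle=\int A\psi^2dy$, $\sigma_j=y_j+y_{j+1}$ and $v_j=y_j/\sigma_j$. For smooth $\phi$ of compact support in the closed orthant, integration by parts gives the energy

$$Q_L(\psi)=\mathcal K-\langle\Delta J/J\rangle-V,\qquad\mathcal K=\int J^2|\nabla\phi|^2dy,\tag{5}$$

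$$V=\sum_j\Bigl\langle\frac{\alpha_j}{\sigma_j}\bigl[\theta(v_j)\delta(y_{j+2})+\theta(1-v_j)\delta(y_{j-1})\bigr]\Bigr\rangle,\qquad\theta(v)=\frac{2-v}{2(1-v+v^2)}.\tag{6}$$

Here $\delta(y_k)$ means integration over the face $y_k=0$, and is absent unless $1\le k\le n$. The coefficient $\alpha_j=-d\ln f_j/d\ln r_j$ lies between $0$ and $1/(L-\ln N)$. The term $V$ arises because $f_j$ violates the Neumann condition on the two neighbouring faces.

For $L\gg N^2$, the estimates of Section III A bound the last two terms of (5) by $\mathcal K/2+\|\psi\|^2$. We take the closure of (5) as the definition of the Hamiltonian, so no parameter is added where four particles meet. Other values of $L$ are obtained by scaling. Three exact properties will be used.

First, the energy is linear in $L$. Changing $L$, or the length $N$ in (4), multiplies $J$ by a bounded factor whose gradient is $O(r_j^{-1}\ln^{-2}r_j)$ near $r_j=0$. This leaves the form domain unchanged. The integrands of (5) for two such choices $J,J'$ differ by $-\mathrm{div}[\psi^2\nabla\ln(J'/J)]$. The flux through the tubes $r_j\to0$ gives Tan's adiabatic relation [15]

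$$Q_{L'}=Q_L+(L'-L)\,\mathcal C,\qquad\mathcal C(\psi)=\frac{\pi}{\sqrt3}\sum_j\int A_j^2\ge0.\tag{7}$$

Second, let $R^2=\sum_i(x_i-\bar x)^2$, $s=\ln R$, and $\psi=R^{1-n/2}F(s,\Omega)$, where $\Omega$ is the direction of $y$. At radius $R$ the contact condition depends on $a/R$, so

$$Q_L(\psi)=\int ds\,\bigl[\|\partial_sF\|^2+\Lambda_{L-s}(F)\bigr],\qquad\|\psi\|^2=\int ds\,e^{2s}\|F\|^2.\tag{8}$$

The hyperangular form $\Lambda_L$ includes the constant $(n-2)^2/4$ and also obeys (7). It is defined on a compact domain, has eigenvalues $\eta_1(L)<\eta_2(L)\le\dots$, and has a positive ground state. Fix a smooth, even, normalized function $u$ supported in $[-1,1]$. We call $\psi=R^{1-n/2}u(s)\Phi(\Omega)$ the *lift* of $\Phi$. By (7) and (8),

$$Q_L(\psi)=\|u'\|^2\|\Phi\|^2+\Lambda_L(\Phi),\qquad\mathcal C(\psi)=\mathcal C(\Phi).\tag{9}$$

Third, if $\psi$ vanishes near a face $y_k=0$, it describes two clusters that do not interact. Hence $Q_L(\psi)\ge-2B_{N-1}\|\psi\|^2$. The functions $(y_k/|y|-1/(2\sqrt N))_+$, normalized to a quadratic partition of unity, have localization error at most $4N^3/R^2$. Therefore $Q_L\ge-2B_{N-1}-4N^3/R^2$, and the spectrum below $-2B_{N-1}$ is discrete.

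By scaling, $B_N=e^{2(L_N-L)}$, where $L_N=\frac12\ln(B_N/B_3)$ is a pure number. Put $\Delta_N=L_N-L_{N-1}\ge0$. Applying the last inequality to a lift centred at $s$ gives

$$\eta_1(L_N-s)\ge-CN^3-Ce^{2s-2\Delta_N}.\tag{10}$$

Here and below $C$ and $c$ are positive constants independent of $N$, and $N$ is large.

## III. Bound states of the many-body problem

### A. Ground state energy

Let $L_c=4N^2/(\sqrt3\pi)$ and $|L-L_c|\le L_c/2$. We write $(\cdot,\cdot)_J$ and $\|\cdot\|_J$ for the scalar product and norm with weight $J^2$. Introduce

$$e_p(j)=\sqrt{2/N}\,\sin(\pi pj/N),\qquad\lambda_p=4\sin^2(\pi p/2N),\qquad D_p=\sum_je_p(j)\partial_j\phi,$$

for $1\le p\le n$. Then (3) gives

$$\mathcal K=\sum_p\lambda_p\|D_p\|_J^2,\qquad\sum_j\|\partial_j\phi\|_J^2\le N^2\mathcal K/4.\tag{11}$$

We regard vector fields as first-order differential operators. If $U$ is tangent to the faces and $G=\mathrm{div}\,U$, then

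$$\langle G^2\rangle=-2(G\phi,U\phi)_J-\langle UG\rangle-2\langle G\,U\ln J\rangle.\tag{12}$$

The last term will always be of lower order, because $|\partial_j\ln J|\le C(\sigma_{j-1}^{-1}+\sigma_j^{-1})/L$ and hence $|y_j\partial_j\ln J|\le C/L$.

For $j\le n-2$ put

$$\tau_j=y_j+y_{j+1}+y_{j+2},\qquad E_j=\tau_j^{-1}\sum_{i=j}^{j+2}y_i\partial_i,\qquad\rho_j=\mathrm{div}\,E_j=2/\tau_j.$$

The function $\rho_j$ estimates the local density. Since $E_j\rho_j=-\rho_j^2/2$, Eq. (12) gives the Hardy inequality $\langle\rho_j^2\rangle\le C\sum_{i=j}^{j+2}\|\partial_i\phi\|_J^2$. The field $(y_i\partial_i+y_{i+1}\partial_{i+1})/(\sigma_i\tau_j)$ has divergence at least $1/(\sigma_i\tau_j)-1/\tau_j^2$, and one integration by parts bounds $\langle1/(\sigma_i\tau_j)\rangle$ in the same way. Summing,

$$\sum_j\langle\rho_j^2\rangle+\sum_{|i-j|\le2}\Bigl\langle\frac1{\sigma_i\tau_j}\Bigr\rangle\le CN^2\mathcal K.\tag{13}$$

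In $\Delta J/J$, the terms $\Delta f_j/f_j$ add up to at most $1/N$. Cross terms between $f_j$ and $f_k$, $k>j$, occur only for $k=j+1,j+2$, and are at most $C(\sigma_j^{-1}+\sigma_k^{-1})/(L^2\tau_j)$. Thus $\langle\Delta J/J\rangle\le\|\psi\|^2+C\mathcal K/N^2$.

We next turn $V$ into a bulk term. Let

$$\bar\theta=\int_0^1\theta=\frac{\pi}{2\sqrt3},\qquad\Theta(v)=2\int_0^v(\theta-\bar\theta),$$

and consider

$$U=\frac{\theta(v_j)}{\tau_j}(\partial_{j+2}-E_j)+\frac{\sigma_j\Theta(v_j)}{\tau_j^2}(\partial_j-\partial_{j+1})+\frac{2\bar\theta}{\tau_j}E_j.\tag{14}$$

The three pieces have divergences $-2\theta/\tau_j^2$, $2(\theta-\bar\theta)/\tau_j^2$ and $2\bar\theta/\tau_j^2$, which cancel. The only boundary flux is $\theta(v_j)/\sigma_j$, through $y_{j+2}=0$. Hence

$$\langle\theta(v_j)\delta(y_{j+2})/\sigma_j\rangle=-2(\phi,U\phi)_J-2\langle U\ln J\rangle.$$

The coefficients of $U$ are $O(\rho_j)$ and add up to $\bar\theta\rho_j$. We may therefore replace $U\phi$ by $\bar\theta\rho_j\partial_j\phi$. By (3) and (13) the error, summed over $j$, is $O(N\mathcal K)$. The other term in (6) is the mirror image of this one. Using $\alpha_j\le1/(L-\ln N)$ we obtain

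$$V\le\frac{L_c}{L}\frac{\lambda_1}{4}\sum_pt_p+\frac{C\mathcal K}{N},\qquad t_p=-2(G_p\phi,D_p)_J,\quad G_p=\sum_je_p(j)\rho_j.\tag{15}$$

Now apply (12) to $U_p=\sum_je_p(j)E_j$. We have $|U_p\phi-D_p|\le C|\nabla\phi|$. Also $|U_pG_p|\le CN^{-1}\sum_j\rho_j^2$, because $|E_i\rho_j|\le\rho_i\rho_j$ and $E_i\rho_j=0$ for $|i-j|>2$. With (13) this gives, uniformly in $p$,

$$t_p=\langle G_p^2\rangle+O(N\mathcal K),\qquad t_p\le4\|D_p\|_J^2+C\sqrt{N\mathcal K}\,\|D_p\|_J.\tag{16}$$

The second relation follows from the first and the Cauchy–Schwarz inequality.

Define

$$W=\tfrac14\lambda_1G_1^2,\qquad\mathcal K_\perp=\sum_{p\ge2}\lambda_p\|D_p\|_J^2,\qquad\mathcal R=\lambda_1\|D_1+\tfrac12G_1\phi\|_J^2+\mathcal K_\perp.$$

Note that $W$ is a function of $y$ that does not depend on $L$. The first relation in (16) gives

$$\mathcal K=\langle W\rangle+\mathcal R+O(\mathcal K/N).\tag{17}$$

For $p\ge2$ we use the second relation, together with $\lambda_p\ge3\lambda_1$, $L_c/L\le2$ and $\sum_p\lambda_p^{-1}\le N^2$. These modes contribute to (15) at most

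$$\tfrac23\mathcal K_\perp+C\sqrt{\mathcal K\mathcal K_\perp/N}\le\tfrac56\mathcal K_\perp+C\mathcal K/N.$$

We arrive at the basic inequality

$$Q_L(\psi)+\|\psi\|^2\ge\Bigl(1-\frac{L_c}{L}-\frac CN\Bigr)\langle W\rangle+\frac{\mathcal R}{7}.\tag{18}$$

For an upper bound let $w_j=\sin(\pi j/N)$, $z_j=w_jy_j$ and $Z=\sum_jz_j$. Take $\psi_r=Je^{-\beta Z/2}$ with $\beta=N^{3/2}$. Under the weight $e^{-\beta Z}$ the gaps are independent exponential variables with rates $\beta w_j$.

Up to an additive constant, $\ln f_j$ is bounded by $C|\ln(\beta w_jr_j)|/L$. These logarithms have uniformly bounded exponential moments of small order, also on a face. By Hölder's inequality, $J^2$ is constant up to a relative error $O(1/N)$ in every $L^p$, and this constant tends to one. Similarly, $\alpha_j$ may be replaced by $1/L$.

Put $j'=\min(j,N-j)$. Per unit norm, the $j$-th term of (6) has mean $2\bar\theta\beta^2w_j^2(1+O(1/j'))/L$, while $\mathcal K=\beta^2\lambda_1N/8$. Since $\sum_jw_j^2=N/2$,

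$$Q_L(\psi_r)\le\Bigl(1-\frac{L_c}L+\frac CN\Bigr)\mathcal K,\qquad\mathcal K\simeq\frac{\pi^2N^2}{8}\|\psi_r\|^2.\tag{19}$$

Equations (18) and (19) imply

$$L_N=L_c+O(N),\tag{20}$$

in agreement with the prediction of Ref. [5].

In Subsections B–D we work along a sequence of particle numbers for which

$$\liminf\Delta_N/N>0.\tag{21}$$

In Subsection E we prove that (21) holds for the full sequence.

### B. Shape of the low-lying states

We first show that the remainder $\mathcal R$ controls the density profile. For a function $g$ put $q_j=\partial g/\partial z_j$ and

$$\Gamma(g)=\sum_{j=1}^{n-1}w_jw_{j+1}(q_{j+1}-q_j)^2=|\nabla g|^2-\lambda_1\sum_j(\partial_jg)^2.$$

The equality is a summation by parts. It shows that $\int J^2\Gamma(\phi)\le\mathcal R$. The Cauchy–Schwarz inequality gives

$$|q_i-q_j|^2\le CN^2\Gamma(g)/k\qquad(k\le i,j\le N-k).\tag{22}$$

Divide the indices into the central block $I_0=(N/4,3N/4)$, the dyadic blocks $(N/2^{i+1},N/2^i]$ with $i\ge2$, and their mirror images. For a block $I$ let

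$$S_I=\sum_{j\in I}z_j,\qquad E_I=S_I^{-1}\sum_{j\in I}y_j\partial_j,\qquad\rho_I=\mathrm{div}\,E_I=(|I|-1)/S_I.$$

Write $S=S_{I_0}$, $b=\rho_{I_0}$ and $X^2=\langle S^{-2}\rangle$. There are about $N/4$ particles on each side of the central block, so $R^2\ge cNS^2$.

The quantity $E_I\phi$ is a convex combination of the $q_j$ with $j\in I$. Apply (12) to $U=E_I-E_{I_0}$, for which $UG=-\rho_I^2/(|I|-1)-b^2/(|I_0|-1)$. With (22), for $|I|$ larger than a constant,

$$\langle(\rho_I-b)^2\rangle\le CN^2(\mathcal R+X^2)/|I|.\tag{23}$$

Next take $U=U_1-\sqrt{N/2}\,E_{I_0}$. Then

$$U\phi=\sqrt{2/N}\sum_jw_j^2(q_j-E_{I_0}\phi)+O(|\nabla\phi|),$$

and by (22) the first term is at most $CN\Gamma(\phi)^{1/2}$. From $|E_jS|\le1$ and $|E_{I_0}\rho_j|\le\rho_j/S$ we get $|UG|\le C(b^2+N^{-1}\sum_j\rho_j^2)$. Multiplying (12) by $\lambda_1/4$ now gives

$$\Bigl(\langle W\rangle^{1/2}-\pi\sqrt{N/32}\,X\Bigr)^2\le C(\mathcal R+\mathcal K/N+X^2).\tag{24}$$

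We will compare the distribution of directions with a reference law $\mathsf P$, with expectation $\mathsf E$. It is the uniform law of $z/Z$ on the simplex, obtained by taking the $z_j$ to be independent unit exponentials. Let

$$M=\max_{j\le N/2}\frac1j\sum_{i\le j}(z_i+z_{N-i}).$$

Doob's maximal inequality gives $\mathsf E(NM/Z)\le C$.

With $j_0=\lfloor N/2\rfloor$ and $j<j_0$ we have

$$(q_j-q_{j_0})^2\le Cj^{-1/2}\sum_{j\le i<j_0}i^{3/2}(q_{i+1}-q_i)^2,\qquad\sum_{j\le i}z_jj^{-1/2}\le2M\sqrt i.$$

Together with the mirror inequalities these give $\sum_jz_j(q_j-q_{j_0})^2\le CN^2M\,\Gamma(g)$. If $g$ depends only on the direction, then $\sum_jz_jq_j=0$, and the same bound holds for $\sum_jz_jq_j^2$.

Write each $z_j$ as half the squared length of a standard planar Gaussian vector. For standard Gaussian measures in any dimension, the entropy of $g^2$ is at most twice the mean squared gradient of $g$ [16]. The mean absolute deviation of $g$ is at most $\sqrt{\pi/2}$ times the mean length of its gradient [17]. Since $Z$ is independent of the direction, we obtain

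$$\mathrm{Ent}_{\mathsf P}(g^2)\le C\,\mathsf E\bigl[(NM/Z)\,Z^2\Gamma(g)\bigr],\tag{25}$$

$$\mathsf E|g-\mathsf Eg|\le C\bigl(\mathsf E\,Z^2|\nabla g|^2\bigr)^{1/2},\tag{26}$$

where $\mathrm{Ent}_{\mathsf P}(p)=\mathsf E[p\ln(p/\mathsf Ep)]$.

For unit exponentials, $x_i-x_{j_0}$ has mean $(N/\pi)\ln\tan(\pi i/2N)+O(N/i')$ and variance $O(N^2/i')$. Also $\int_0^1\ln^2\tan(\pi t/2)\,dt=\pi^2/4$. It follows that, in $\mathsf P$-probability,

$$\frac{R^2}{NS^2}\to1,\qquad\frac{R^2}{NZ^2}\to\frac14,\tag{27}$$

and the empirical distribution of $\sqrt N(x_i-\bar x)/R$ tends to the soliton profile $1/[2\cosh(\pi x/2)]$.

We call a sequence of laws *contiguous* to $\mathsf P$ if events of vanishing $\mathsf P$-probability also have vanishing probability under these laws. The result of this subsection is the following.

*Let $L=L_N+o(N)$, and let $\Phi$ be a normalized eigenfunction of $\Lambda_L$ whose eigenvalue is at most $o(N)$. Then $\Phi^2d\Omega$ is contiguous to $\mathsf P$, and*

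$$\mathcal C(\Phi)\to\kappa.\tag{28}$$

*Energy bounds.* Let $\psi$ be the lift of $\Phi$. Then $Q_L(\psi)+\|\psi\|^2\le o(N)$ and $X^2\ge cN$. Equations (18) and (20) give $\mathcal R\le C\langle W\rangle/N+o(N)$. With (17) and (24),

$$\langle W\rangle=\frac{\pi^2}{32}NX^2(1+o(1)),\qquad\mathcal K\le CNX^2,\qquad\mathcal R\le CX^2.\tag{29}$$

Let $\nu$ be the probability measure $\psi^2dy/(S^2X^2)$.

*The outer particles stay close.* At $L'=3L_c/2$, Eqs. (17), (18) and (24) give $Q_{L'}+1\ge cN/S^2$ as forms. On functions vanishing near a face, $Q_{L_{N-1}}+2\ge0$. By (7), $Q_L$ is a convex combination of these two forms, and by (21) the first has weight at least $c/N$. On such functions, therefore,

$$Q_L+2\ge c/S^2.\tag{30}$$

Take $\chi=\min\{1,T^{-1}\ln_+(y_k/S)\}$ with $k\notin I_0$, so that $|\nabla\chi|^2\le C/(TS)^2$. The eigenvalue equation and (9) give $Q_L(\chi\psi)\le o(N)+\langle|\nabla\chi|^2\rangle$. Comparing with (30),

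$$\nu(y_k>e^TS)\le C/T^2+o(1).$$

This controls any fixed number of gaps at the two ends.

For the remaining gaps, (23) and (29) give $\nu(\rho_I<b/2)\le C/|I|$. This is summable over the dyadic blocks, with a small sum if the shortest blocks are left out. Together the two bounds show that $\zeta=NM/S$ is tight under $\nu$. Note that $S\le Z\le\zeta S$.

*The factor $J$ is close to one.* On the support of $\psi$ we have $e^{-1}\le R\le e$, and in general $R\le N^2Z$. So $\zeta\le T$ implies $S\ge c_TN^{-2}$. By (13) and (29), $\sum_j\langle\sigma_j^{-1}\rangle\le CN^3X^2$, and hence

$$\nu\bigl(\zeta\le T,\ \min_j\sigma_j<N^{-10}\bigr)\le C_TN^{-3}.$$

When all $\sigma_j\ge N^{-10}$ we have $\ln J\le CN\ln N/L$. Thus $J\to1$ in $\nu$-probability.

*Contiguity.* Let $g=\chi_T(\zeta)\phi/Z$, where the smooth cutoff $\chi_T$ equals one below $T$ and zero above $2T$. Since $\Gamma(M)\le C/N^2$ and $\Gamma(S)\le2$, we have $\Gamma(\zeta)\le C(1+\zeta)^2/S^2$.

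The form $\Gamma$ involves only derivatives tangent to the simplices $Z=\mathrm{const}$. Apply (25) on each simplex and integrate over $Z$. Using $J\ge1$, the integrated entropy is at most $C_T(\mathcal R+X^2)\le C_TX^2$.

Let $p\,d\mathsf P$ be the marginal of $g^2dy/X^2$ on the directions. Its mass is at most one, and by convexity its entropy is at most $C_T$. The entropy inequality gives

$$\mathsf E(p\,1_A)\le\frac{C_T+1}{\ln(1/\mathsf P(A))}$$

for every set $A$ of directions. Moreover $\nu(A,\ \zeta\le T,\ J\le2)\le4T^2\,\mathsf E(p\,1_A)$. Letting $N\to\infty$ and then $T\to\infty$ shows that $\nu$ is contiguous to $\mathsf P$.

By (27), the bounded variable $NS^2/R^2$ then tends to one in $\nu$-probability. Its mean is $N/X^2$, so $X^2/N\to1$. The measure $\Phi^2d\Omega$ has density $X^2S^2/R^2$ with respect to the marginal of $\nu$, so it is also contiguous to $\mathsf P$. Finally, (29) gives $\langle W\rangle\simeq\pi^2N^2/32$.

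*The contact.* We use the convexity argument familiar from Griffiths' lemma. Apply (18) to the same $\psi$ at $L_\pm=(1\pm N^{-1/2})L_c$. Since $W$ does not depend on $L$, Eq. (7) gives

$$(L_\pm-L)\,\mathcal C(\psi)\ge(\pm N^{-1/2}-C/N)\langle W\rangle-o(N).$$

The two signs bound $\mathcal C$ from below and from above. Hence

$$\mathcal C(\Phi)=\frac{\langle W\rangle}{L_c}(1+o(1))\to\frac{\pi^2}{32}\cdot\frac{\sqrt3\pi}{4}=\kappa,$$

which proves (28).

### C. Gap of the hyperangular spectrum

From now on we choose units with $B_N=1$, that is $L=L_N$. Put $\eta=\eta_1(L_N)$ and $\tilde\Lambda=\Lambda_{L_N}-\eta\ge0$, and let $\Phi_1$ be its ground state. Equation (9) and $Q_{L_N}\ge-1$ give $\eta\ge-C$.

Let $\sqrt N\le T=o(N)$. By (10) and (21), $\Lambda_{L_N-s}\ge-e^{2s}/2$ for $s\ge T$. This cannot hold for all $s$, because (8) would then give $B_N\le1/2$. Since $\Lambda_L$ increases with $L$, it follows that $\eta_1(L_N-T)<0$.

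Thus (28) applies to the ground state at $L_N-T$. Using that state as a trial function at $L_N$, and $\kappa<1$, we get $\eta\le\eta_1(L_N-T)+T$. By (7) this is the form inequality

$$\mathcal C\le1+\tilde\Lambda/T.\tag{31}$$

If $\eta\ge0$, then (31) gives $\Lambda_{L_N-s}\ge-s_+\ge-e^{2s}/2$ for $s\le T$, which is again impossible. So $-C\le\eta<0$, and (28) gives $\kappa_N:=\mathcal C(\Phi_1)\to\kappa$.

We now prove that

$$\eta_2(L_N)-\eta_1(L_N)\ge cN.\tag{32}$$

Let $F_r(s)$ be the slices of the trial state $\psi_r$, taken at $L=L_N+N$. By (8),

$$Q_L(\psi_r)=\int ds\,\bigl[\|\partial_sF_r\|^2+\eta\|F_r\|^2+\tilde\Lambda(F_r)+(N-s)\,\mathcal C(F_r)\bigr].$$

The region $s>N$ is negligible, because $\psi_r$ decays exponentially in $R$. By (19) and (20), $\int\tilde\Lambda(F_r)\,ds\le CN\int\|F_r\|^2ds$.

Define $\Phi_r^2$ as a multiple of $\int F_r^2ds$, normalized so that

$$\Phi_r^2\,d\Omega=N\bar J^2(Z/R)^2\,d\mathsf P.$$

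Here $\bar J^2\ge1$ is a radial average of $J^2$, and $\mathsf E\bar J^2\to1$. The total mass is bounded, since $Z\le CR/\sqrt N$. By (27) the density tends to $4$ in probability.

The ground state representation gives $\tilde\Lambda(F)\ge\int|\nabla_\Omega(F/\Phi_1)|^2\Phi_1^2\,d\Omega$, and the right-hand side is convex in $F^2$. Consequently $h=\ln(\Phi_1/\Phi_r)$ satisfies $\int|\nabla_\Omega h|^2\Phi_r^2\,d\Omega\le CN$. Let $\Phi_2$ be a normalized second eigenfunction and $f=\Phi_2/\Phi_1$. Since $|\nabla_\Omega|=R|\nabla|$ on functions of the direction,

$$\mathsf E\,Z^2|\nabla h|^2\le C,\qquad\mathsf E\,e^{2h}Z^2|\nabla f|^2\le(\eta_2-\eta_1)/N.\tag{33}$$

By (26), $\mathsf E|h-\mathsf Eh|\le C$. By contiguity, $\Phi_1^2$ gives mass at least $1/2$ to the set where $h\le\mathsf Eh+T$ and the density of $\Phi_r^2$ is at most $5$, for a large fixed $T$. Thus $5e^{2\mathsf Eh+2T}\ge1/2$, so $\mathsf Eh\ge-C$. It follows that $\mathsf P(h<-T)\le C/T$ for large $T$.

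Suppose that $\eta_2-\eta_1=o(N)$ along a subsequence. Let $\chi$ rise linearly from $0$ at $-2T$ to $1$ at $-T$. Apply (26) to $g=\chi(h)\arctan f$. By (33),

$$\mathsf E|g-\mathsf Eg|\le e^{2T}o(1)+C/T.$$

Letting $T\to\infty$, we see that along a further subsequence $f$ converges in $\mathsf P$-probability to a constant $f_\infty\in[-\infty,\infty]$.

Both $\Phi_1^2$ and $\Phi_2^2$ are contiguous to $\mathsf P$, so the convergence holds under both. Since $\int f^2\Phi_1^2=1$, the constant is finite. Then $\int\Phi_1\Phi_2\to f_\infty$ and $\int\Phi_2^2\to f_\infty^2$. These integrals equal $0$ and $1$, a contradiction. This proves (32).

### D. The tower of breathing states

Let $0\le t=o(N)$. The number $\mathcal N(t)$ of states with binding energy larger than $e^{-2t}$ is the number of negative directions of the form

$$\int ds\,\bigl[\|\partial_sF\|^2+\Lambda_{L_N-s}(F)+e^{2(s-t)}\|F\|^2\bigr].\tag{34}$$

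On functions $F=u(s)\Phi_1$, with $u$ now arbitrary, this is exactly the form of

$$-\partial_s^2+\eta-\kappa_Ns+e^{2(s-t)}.$$

This operator bounds $\mathcal N(t)$ from below.

For the upper bound let $P$ project on $\Phi_1$, and let $P^\perp=1-P$. Put $s_1=t+\sqrt N$, choose $T$ with $s_1\ll T\ll N$, and set $\epsilon=(s_1/T)^{1/2}$. Since $\mathcal C\ge0$, the Cauchy–Schwarz inequality, (31) and (32) give

$$\bigl|\mathcal C(F)-\kappa_N\|PF\|^2\bigr|\le\epsilon\kappa_N\|PF\|^2+(1+\epsilon^{-1})\,\mathcal C(P^\perp F),\qquad\mathcal C(P^\perp F)\le\frac CT\tilde\Lambda(F).$$

For $|s|\le s_1$ it follows that

$$\Lambda_{L_N-s}\ge\bigl(\eta-\kappa s-o(1)|s|\bigr)P+cN\,P^\perp.\tag{35}$$

For $s<-s_1$, monotonicity and (35) give $\Lambda_{L_N-s}\ge c\sqrt N$. For $s>s_1$, Eqs. (10) and (21) give $\Lambda_{L_N-s}+e^{2(s-t)}\ge e^{2(s-t)}/2$.

The form (34) is thus bounded below by a direct sum of two forms. The one on $P^\perp$ is positive. The one on $P$ is a one-dimensional Schrödinger form with potential

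$$\eta-\kappa s-o(1)|s|+e^{2(s-t)}$$

on $|s|\le s_1$, and with walls of diverging height outside.

Suppose first that $t$ is bounded. After the shift $s\to s+t$, each eigenvalue of both comparison operators differs by $o(1)$ from the corresponding eigenvalue of $\mathcal H+\eta-\kappa t$. Therefore $t_m=\frac12\ln(B_N/B_{N,m})$ satisfies

$$\kappa t_m=\varepsilon_m+\eta+o(1)$$

for each fixed $m$. The case $m=0$ gives $\eta\to-\varepsilon_0$, and (2) follows for fixed $m$.

If $t\to\infty$, Dirichlet–Neumann bracketing gives for both operators the count

$$\mathcal N(t)\simeq\frac1\pi\int_0^t\sqrt{\kappa s}\,ds=\frac{2\sqrt\kappa}{3\pi}\,t^{3/2}.$$

The same count gives $\varepsilon_m\simeq(3\pi\kappa m/2)^{2/3}$. Since $t=o(N)$ corresponds to $m=o(N^{3/2})$, this proves (2) in the whole stated range. All these levels lie below $-2B_{N-1}$ and are true bound states.

The lower bound on $\mathcal N(t)$ holds for every $t$. Taking $t=\Delta_N-1$ shows that there are at least $cN^{3/2}$ bound states.

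Finally take $t=0$. The ground state makes (34) vanish. The comparison form has lowest eigenvalue $o(1)$, separated by a fixed gap from the rest of its spectrum. Hence the ground state is asymptotic in norm to a multiple of $R^{1-n/2}u_0(s)\Phi_1$.

*The variable $s=\ln(R\sqrt{B_N})$ therefore has a limiting density proportional to $e^{2s}u_0(s)^2$.* By contiguity, a typical configuration has the soliton profile $1/\cosh(kx)$ with $k=\pi\sqrt N/(2R)$. The exact ground state is thus spread over the degenerate solitons of Ref. [6]. Their chemical potential

$$\mu=-\frac{k^2}{4}=-\frac{\pi^2}{16}NB_Ne^{-2s}$$

has a definite, non-degenerate limiting distribution.

### E. Adding one particle

It remains to prove (21). We first show that if it holds along a sequence of values $N$, then it holds along the values $N+1$.

Let $\psi$ be the normalized ground state at $L=L_N$. Differentiating $B_N=e^{2(L_N-L)}$ gives $\mathcal C(\psi)=2$. Under $\psi^2$, the variable $R$ is tight by Subsection D. The ratio $y_1/S$ is tight by contiguity, and $S\le CR/\sqrt N$. Hence $y_1<\ell$ with probability at least $1/2$, for some $\ell=C/\sqrt N$.

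Add a particle on the left, at distance $y_*$, and take $\Psi=g\psi$ with

$$g=e^{-\xi^2y_*/\ell}+\xi\min(y_1/\ell,1)\,e^{-y_*/\ell}.$$

The kinetic form (3) acquires the terms $2(\partial_*\Psi)^2-2\,\partial_*\Psi\,\partial_1\Psi$. The new triple contributes nothing, because $\Psi$ is regular there. Using the eigenvalue equation for $\psi$ and integrating by parts in $y_*$ and $y_1$, we find for the $(N+1)$-particle form

$$Q_{L_N}(\Psi)+\|\Psi\|^2=\int dy_*\,\langle|\nabla g|^2\rangle-\frac12\bigl\langle\partial_1g^2+\delta(y_1)g^2\bigr\rangle_{y_*=0}\le\frac{C\xi^2}{\ell}-\frac{\xi}{2\ell}.\tag{36}$$

For a small fixed $\xi$ this is at most $-\xi/(4\ell)$, while $\mathcal C(\Psi)\le C\ell/\xi^2$. By (7), the left-hand side remains negative when $L$ is increased by $c\xi^3/\ell^2$. Therefore $\Delta_{N+1}\ge cN$.

By (20), there are constants $k_0$ and $c_0>0$ such that any $k_0$ consecutive large particle numbers include one with $\Delta_N\ge c_0N$. Suppose that $\Delta_{N_i}/N_i\to0$ along some sequence. Passing to a subsequence, (21) holds along $N_i-k$ for a fixed $k\le k_0$. Applying the previous step $k$ times gives (21) along $N_i$, a contradiction.

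Thus (21) holds for the full sequence, and the results of Subsections B–D are unconditional.

## IV. Effect of a harmonic trap

A trap of frequency $\omega$ adds $\omega/2$ to the centre-of-mass ground state energy and $\omega^2R^2/4$ to the internal Hamiltonian. It does not affect the hyperangular problem. We keep $B_N=1$, where $B_N$ is the binding energy without the trap, and hold $\omega>0$ fixed in these units.

To count internal levels below an energy $E$, replace $e^{2(s-t)}$ in (34) by $\omega^2e^{4s}/4-Ee^{2s}$. The estimates of Section III D apply with $s_1=\sqrt N$, since the trap dominates the error (10) for $s>s_1$. We then return to the variable $R$ and use $\eta\to-\varepsilon_0$.

*For every fixed $m$, the $m$-th internal level converges as $N\to\infty$ to the $m$-th eigenvalue of*

$$-\frac{d^2}{dR^2}-\frac{\kappa\ln R+\varepsilon_0+\frac14}{R^2}+\frac{\omega^2R^2}{4}\qquad(R>0).\tag{37}$$

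In the mean-field treatment of Ref. [6], the trapped gas is stable below the critical coupling and collapses above it. Equation (37) resolves this threshold for the renormalized interaction. The logarithmic term is repulsive at small $R$, so there is no collapse. The threshold is replaced by a crossover from trap-dominated to self-bound states, governed by the single ratio $\hbar\omega/B_N$.

## V. Conclusions

We have shown that the infinite degeneracy of the three-body bright soliton is lifted into a universal tower of bound states. Up to the overall scale $B_N$, the low spectrum, the distribution of the width and the response to a trap all follow from the operator (1).

The finite limit results from a cancellation of powers of $N$. The kinetic energy of the soliton is $\pi^2N^2/(32R^2)$, and the coupling runs at the relative rate $1/L_c=\sqrt3\pi/(4N^2)$. Their product is $\kappa/R^2$, which is of the same order as the zero-point energy of the radius. For planar bosons with two-body attraction the corresponding rate is of order $1/N$, and the radius becomes classical [10]. In the present system it remains a quantum variable for arbitrarily large $N$.

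Our results concern the zero-range Hamiltonian of Section II; we have not estimated finite-range corrections. The proof gives no rate of convergence in (2), so it makes no quantitative prediction for the four-body levels of Ref. [5]. It also leaves open the levels with $m$ of order $N^{3/2}$, where the tower approaches the threshold for emitting a particle.
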